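\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\allowdisplaybreaks

\newcommand{\cx}{\mathcal X}
\newcommand{\ca}{\mathcal A}
\newcommand{\cm}{\mathcal M}
\newcommand{\car}{\mathcal C}
\newcommand{\nn}{\mathbb N}
\newcommand{\zz}{\mathbb Z}
\newcommand{\fai}{\varphi}
\newcommand{\ls}{\lesssim}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\Hmol}{H^{M,q,\epsilon}_{\fai,L}}
\newcommand{\tHmol}{\widetilde H^{M,q,\epsilon}_{\fai,L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large A Short Proof of the Molecular Characterization of
Musielak-Orlicz-Hardy Spaces Associated with Operators%
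\footnotetext{2020 {\it Mathematics Subject Classification}.
Primary: 42B35; Secondary: 42B30, 42B25, 46E30, 30L99.
\endgraf {\it Key words and phrases}. Musielak-Orlicz-Hardy space, molecule,
off-diagonal estimate, Carleson measure, John-Nirenberg inequality.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13.9cm}
{\small {\bf Abstract}\quad Let $\cx$ be a doubling metric measure space,
$\fai$ a growth function, and $L$ an operator with a bounded
$H_\infty$-calculus in $L^2(\cx)$ whose semigroup satisfies $L^p$-$L^q$
off-diagonal estimates on balls for $p_L<p\le q<q_L$. Bui, Cao, Ky, Yang and
Yang characterized the Hardy space $H_{\fai,L}(\cx)$ by $L^q$ molecules.
This paper gives a short proof of their theorem from the quadratic estimates
in $L^2(\cx)$, the Vitali covering lemma and the unweighted maximal theorem.
The proof needs no square function estimate below the exponent $2$, no
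good-$\lambda$ inequality, no Whitney decomposition and no previous theory of
tent spaces. It also yields the sharp lower bound for the order of the
molecules. This bound improves the original one in every dimension $n\ge2$,
and an example shows that the original one can be insufficient when $n=1$.}
\end{minipage}
\end{center}

\section{Introduction}\label{s1}

Since the work of Fefferman and Stein \cite{fs}, much of the theory of Hardy
spaces has rested on passing between square functions and decompositions into
elementary pieces. For Hardy spaces adapted to an operator $L$, these pieces
are molecules, whose cancellation consists in belonging to the range of a power
of $L$. Such spaces were studied by Duong and Yan \cite{dy} under heat kernel
bounds, and by Auscher, McIntosh and Russ \cite{amr} and Hofmann and Mayboroda
\cite{hm} under off-diagonal estimates. In another direction, Ky \cite{ky}
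unified the weighted Hardy spaces and the Orlicz-Hardy spaces by means of a
growth function $\fai(x,s)$. Yang and Yang \cite{yy} combined the two theories
for nonnegative self-adjoint operators, using $L^2$ molecules.

Bui, Cao, Ky, Yang and Yang \cite{bckyy} dispensed with self-adjointness and
enlarged the class of admissible $\fai$ by using $L^q$ molecules with
$2\le q<q_L$. Their main theorem, \cite[Theorem 4.8]{bckyy}, identifies the space
$H_{\fai,L}(\cx)$, defined by the Lusin-area function $S_L$, with the space
generated by these molecules. Its proof uses:
\begin{itemize}
\item the $L^p$-boundedness of vertical and conical square functions on both
sides of $p=2$, obtained from a Calder\'on-Zygmund criterion and a
good-$\lambda$ criterion of Auscher \cite{au};
\item a decomposition of the Musielak-Orlicz tent space into atoms lying in
every tent space $T^p_2$, following \cite{cms,ru,yy};
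\item a synthesis operator from $T^q_2$ to $L^q$, following \cite{jy};
\item estimates of $S_L$ on molecules over a doubly indexed family of annuli.
\end{itemize}
Later treatments of related spaces retain parts of this machinery. The paper
\cite{mp} builds on weighted norm inequalities for square functions, and
\cite{sw,lyyy} build on the tent space method of \cite{cms,ru}. This suggests
asking \emph{how much of the machinery the theorem requires}.

We give a proof in four short steps, none of which uses a result of
\cite{bckyy}. The main point is to normalize the pieces of the area function by
their \emph{Carleson norm}. This is an $L^2$ condition, so it comes directly from
Fubini's theorem. It also holds on all balls at once, so it improves itself from
$L^2$ to $L^q$. Two steps give the decomposition. We cut $\cx\times(0,\infty)$
according to the median of $S_Lf$ on $B(y,t)$ (see Theorem \ref{t3.1} below),
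and we turn each piece into an $L^q$ molecule by one stopping time and an
absorption (see Proposition \ref{p4.3} below). The other two steps give the
converse. We bound $S_L$ on $L^q(\cx)$ for $q\ge2$ (see Lemma \ref{l2.2} below),
and we estimate $S_L$ on a molecule by one pointwise inequality (see
Proposition \ref{p4.5} below).

These steps have precedents. Cutting along level sets of the area function
goes back to Chang and Fefferman \cite{cf} and to Coifman, Meyer and Stein
\cite{cms}, and medians were used for this purpose by Frazier and Jawerth
\cite{fj}. The closest predecessor of Theorem \ref{t3.1} is the unweighted
decomposition of Amenta and Kemppainen \cite{ak}, who already replaced Whitney
cubes by a Vitali covering; the median spares us their change of aperture and
their completeness assumption. Proposition \ref{p4.3} is a John-Nirenberg
inequality, related to those in \cite[Section 10]{hm} and \cite{bz,bm}. Its
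proof combines the usual splitting of a function by the semigroup (see
\cite{au}) with the absorption argument of Journ\'e \cite{jo} (see also
\cite[Appendix A]{cp}). Lemma \ref{l2.2} is a classical application of
Carleson's lemma in the manner of \cite{fs}; for elliptic operators, compare
\cite{ahm}.

Our hypotheses are those of \cite[Theorem 4.8]{bckyy}, except for the order $M$
of the molecules. In the notation of Section \ref{s2}, we assume
\begin{equation}\label{1.1}
2mM>n\,\frac{q(\fai)}{i(\fai)}-\frac n{p_L},
\end{equation}
whereas \cite{bckyy} assumes
\begin{equation}\label{1.2}
2mM>n\,\frac{q(\fai)}{i(\fai)}+\theta_1-\frac2q .
\end{equation}
Condition \eqref{1.2} implies \eqref{1.1} whenever $\theta_1+n/p_L\ge2/q$. This
is automatic if $n\ge p_L$, and in particular if $n\ge2$. In the remaining case
$\theta_1+n/p_L<2/q$, the statement with \eqref{1.2} is false in general, and
\eqref{1.1} is its correction (see Proposition \ref{p5.1} below). For
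divergence form elliptic operators and $\fai(x,s)=s\,w(x)$, the bound \eqref{1.1}
appears, with weighted molecules, in the work of Martell and Prisuelos-Arribas
\cite{mp}. The atomic and maximal function characterizations and the Riesz
transform estimates that \cite{bckyy} obtains for special operators are not
treated here.

The paper is arranged as follows. Section \ref{s2} fixes the setting and
bounds $S_L$ on $L^q(\cx)$. Section \ref{s3} contains the decomposition of
functions on $\cx\times(0,\infty)$. Section \ref{s4} proves the main result,
Theorem \ref{t4.6}. Section \ref{s5}, which is not used in that proof, shows
that \eqref{1.1} is sharp.

We close with some notation. We write $A\ls B$ if $A\le CB$ with $C$
independent of the functions, balls and scales involved, and $A\sim B$ if
$A\ls B\ls A$. Let $\nn:=\{1,2,\ldots\}$ and $\zz_+:=\nn\cup\{0\}$. A ball $B$
comes with a center and a radius $r_B$, and $\lambda B$ is the concentric ball of
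radius $\lambda r_B$. Put $S_0(B):=B$ and $S_j(B):=2^jB\setminus2^{j-1}B$ for
$j\in\nn$. Finally, $\chi_E$ is the indicator of $E$, $\|\cdot\|_p$ is the norm of
$L^p(\cx)$, and $p'$ is the exponent conjugate to $p$.

\section{Preliminaries}\label{s2}

\subsection{Metric measure spaces}

Let $(\cx,d)$ be a metric space with a Borel regular measure $\mu$ such that
$V(x,r):=\mu(B(x,r))$ is positive and finite and, for some $n>0$,
\[
V(x,\lambda r)\ls\lambda^nV(x,r)\qquad(x\in\cx,\ r>0,\ \lambda\ge1).
\]
For a ball $B$ and $j\in\zz_+$, let
\[
\av{f}{p,B}:=\frac{\|f\chi_B\|_p}{\mu(B)^{1/p}},\qquad
\av{f}{p,S_j(B)}:=\frac{\|f\chi_{S_j(B)}\|_p}{\mu(2^jB)^{1/p}},\qquad
\cm_pf(x):=\sup_{B\ni x}\av{f}{p,B}.
\]
We use three basic facts (see \cite[Chapters 1 and 2]{he}). The operator $\cm_p$
is bounded on $L^q(\cx)$ for $q>p$. The Lebesgue differentiation theorem holds.
Every family of balls with bounded radii has a countable disjoint subfamily
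such that each ball of the family meets a selected ball of at least half its
radius. With $\cx_+:=\cx\times(0,\infty)$ and $T(B):=B\times(0,r_B)$, the last
fact gives the following.

\medskip\noindent{\bf (V)}
\emph{If $E\subset\cx\times(0,R)$ with $R<\infty$, then there are countably many
$(y_i,t_i)\in E$ such that the balls $B_i:=B(y_i,t_i)$ are disjoint and
$E\subset\bigcup_iT(3B_i)$.}

\medskip
For a measurable function $F$ on $\cx_+$, write $F_t:=F(\cdot,t)$ and
$d\nu_F:=|F|^2\,d\mu\,dt/t$. Its \emph{area function} and \emph{Carleson norm} are
given by
\[
\ca F(x)^2:=\int_0^\infty\av{F_t}{2,B(x,t)}^2\,\frac{dt}t,\qquad
\|F\|_\car^2:=\sup_B\frac{\nu_F(T(B))}{\mu(B)}
=\sup_B\int_0^{r_B}\av{F_t}{2,B}^2\,\frac{dt}t .
\]
Since $V(x,t)\sim V(y,t)$ when $d(x,y)<t$, Fubini's theorem gives, for $h\ge0$,
\begin{equation}\label{fub}
\int_\cx(\ca F)^2h\,d\mu\sim\int_{\cx_+}\av{h}{1,B(y,t)}\,d\nu_F(y,t).
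\end{equation}

\subsection{Growth functions}

Let $\fai:\cx\times[0,\infty)\to[0,\infty)$. We say that $\fai$ has
\emph{upper type} $p$ if $\fai(x,\lambda s)\ls\lambda^p\fai(x,s)$ for all
$\lambda\ge1$, and \emph{lower type} $p$ if this holds for all $\lambda\le1$.
For $q\in(1,\infty)$, the conditions $\fai\in\mathbb A_q$ and
$\fai\in\mathbb{RH}_q$ mean, respectively, that
\[
\av{\fai(\cdot,s)}{1,B}\av{1/\fai(\cdot,s)}{1/(q-1),B}\ls1
\qquad\text{and}\qquad
\av{\fai(\cdot,s)}{q,B}\ls\av{\fai(\cdot,s)}{1,B}.
\]
All these estimates are uniform in $x$, $s>0$ and $B$.

\begin{definition}\label{d2.1}
We call $\fai$ a \emph{growth function} if the following hold:
\begin{itemize}
\item[(i)] each $\fai(x,\cdot)$ is nondecreasing, vanishes exactly at $0$ and
tends to infinity;
\item[(ii)] each $\fai(\cdot,s)$ is locally integrable, and $\fai\in\mathbb A_q$
for some $q$;
\item[(iii)] $\fai$ has upper type $1$ and some lower type in $(0,1]$.
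\end{itemize}
Let $I(\fai)$ be the infimum of its upper types and $i(\fai)$ the supremum of its
lower types. Let $q(\fai):=\inf\{q:\fai\in\mathbb A_q\}$ and
$r(\fai):=\sup\{q:\fai\in\mathbb{RH}_q\}$.
\end{definition}

From now on $\fai$ is a growth function, so that $i(\fai)\le1\le q(\fai)$. Put
\[
\fai(E,s):=\int_E\fai(x,s)\,d\mu(x),\qquad
\rho(g):=\int_\cx\fai(x,|g(x)|)\,d\mu(x).
\]
The space $L^\fai(\cx)$ consists of all $g$ with $\rho(g)<\infty$, and
$\|g\|_{L^\fai}:=\inf\{\lambda>0:\rho(g/\lambda)\le1\}$. By the lower type,
$\rho(g)\ls1$ implies $\|g\|_{L^\fai}\ls1$. If $s=\sum_js_j\in(0,\infty)$ with
$s_j\ge0$, then upper type $1$ gives $(s_j/s)\fai(x,s)\ls\fai(x,s_j)$. Hence
\begin{equation}\label{sub}
\fai\Big(x,\sum_js_j\Big)\ls\sum_j\fai(x,s_j).
\end{equation}
For a divergent series both sides are infinite, as one sees from its partial
sums. If $q_0>q(\fai)$ and $E\subset B$ has positive measure, then H\"older's
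inequality for $\int_E\fai^{1/q_0}\fai^{-1/q_0}\,d\mu$ and the
$\mathbb A_{q_0}$ condition give
\begin{equation}\label{ap}
\fai(B,s)\ls[\mu(B)/\mu(E)]^{q_0}\,\fai(E,s).
\end{equation}

\subsection{The operator $L$ and its area function}

Fix $m\in\nn$ and write $Q_{k,t}:=(t^{2m}L)^ke^{-t^{2m}L}$ for $k\in\zz_+$ and
$t>0$. We make the two assumptions of \cite{bckyy}; the second is formulated
with the off-diagonal estimates on balls of \cite{am}.

\medskip\noindent{\bf Assumption (A).} $L$ is a one-to-one sectorial operator of
angle less than $\pi/2$ in $L^2(\cx)$, with dense range and a bounded
$H_\infty$-calculus.

\medskip\noindent{\bf Assumption (B).} There are $p_L\in[1,2)$ and
$q_L\in(2,\infty]$ with the following property. For $k\in\zz_+$ and
$p_L<p\le q<q_L$, there are $\theta_1,\theta_2\ge0$ and $c>0$ such that, for all
balls $B$, all $t>0$ and all $j\ge3$,
\begin{gather}
\av{Q_{k,t}(\chi_Bf)}{q,B}\ls\Upsilon(r_B/t)^{\theta_2}\av{f}{p,B},\label{on}\\
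\av{Q_{k,t}(\chi_Bf)}{q,S_j(B)}\ls\gamma_j\av{f}{p,B},\qquad
\av{Q_{k,t}(\chi_{S_j(B)}f)}{q,B}\ls\gamma_j\av{f}{p,S_j(B)}.\label{off}
\end{gather}
Here $\Upsilon(s):=\max\{s,1/s\}$ and
$\gamma_j:=2^{j\theta_1}\Upsilon(2^jr_B/t)^{\theta_2}
\exp\{-c(2^jr_B/t)^{2m/(2m-1)}\}$.

\medskip
By McIntosh's theorem \cite{mc} (see also \cite{ha}), Assumption (A) implies
that, for $k\in\nn$ and $f\in L^2(\cx)$,
\begin{equation}\label{quad}
\int_0^\infty\big(\|Q_{k,t}f\|_2^2+\|Q_{k,t}^*f\|_2^2\big)\frac{dt}t\ls\|f\|_2^2,
\qquad f=C_k\int_0^\infty Q_{k,t}Q_{1,t}f\,\frac{dt}t\ \text{ in }L^2(\cx),
\end{equation}
where $C_k>0$ is a constant. In Assumption (B), for every $D>0$,
\begin{equation}\label{gam}
\gamma_j\ls[t/(2^jr_B)]^D\qquad\text{if }t\ls r_B.
\end{equation}
Applying \eqref{on} on $4B$ and \eqref{off} on the remaining annuli, we obtain
\begin{equation}\label{loc}
\av{Q_{k,t}f}{q,B}\ls\sum_{j\ge2}2^{-jD}\av{f}{p,2^jB}\qquad\text{if }t\sim r_B.
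\end{equation}
In particular, $Q_{k,t}$ extends continuously from $L^s(\cx)$ to
$L^2_{\rm loc}(\cx)$ for every $s\in(p_L,q_L)$. For $f\in L^s(\cx)$, the
\emph{Lusin-area function} is $S_Lf:=\ca F$, where $F_t:=Q_{1,t}f$.

\begin{lemma}\label{l2.2}
If $q\in[2,\infty)$ and $f\in L^2(\cx)\cap L^q(\cx)$, then $\|S_Lf\|_q\ls\|f\|_q$.
\end{lemma}

\begin{proof}
For $q=2$, use \eqref{fub} with $h=1$ and \eqref{quad}. Let $q>2$ and
$F_t:=Q_{1,t}f$. Given a ball $B$, we apply \eqref{quad} to $f\chi_{4B}$, and
\eqref{off} and \eqref{gam} to $f\chi_{S_j(B)}$ for $j\ge3$. This gives
\[
\nu_F(T(B))^{1/2}\ls\mu(B)^{1/2}\sum_{j\ge2}2^{-j}\av{f}{2,2^jB}
\ls\mu(B)^{1/2}\inf_B\cm_2f .
\]
For $h\ge0$, apply (V) to $E:=\{(y,t):t<R,\ \av{h}{1,B(y,t)}>\lambda\}$. The
selected balls $B_i$ are disjoint and lie in $\{\cm_1h>\lambda\}$, so
\[
\nu_F(E)\le\sum_i\nu_F(T(3B_i))\ls\int_{\{\cm_1h>\lambda\}}(\cm_2f)^2\,d\mu .
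\]
Let $R\to\infty$ and integrate in $\lambda$. By \eqref{fub},
\[
\int_\cx(S_Lf)^2h\,d\mu\ls\int_\cx(\cm_2f)^2\,\cm_1h\,d\mu
\ls\|f\|_q^2\|h\|_{(q/2)'},
\]
and the lemma follows by duality.
\end{proof}

\section{A decomposition in Musielak-Orlicz tent spaces}\label{s3}

The following statement takes the place of the atomic decomposition of tent
spaces.

\begin{theorem}\label{t3.1}
Let $\nu_F(\cx_+)<\infty$ and $\rho(\ca F)<\infty$. Then there are countably many
balls $B_j$, numbers $c_j>0$ and disjoint measurable sets
$\Delta_j\subset T(B_j)$ such that $F=\sum_jF\chi_{\Delta_j}$ almost everywhere,
\[
\|F\chi_{\Delta_j}\|_\car\ls c_j\qquad\text{and}\qquad
\sum_j\fai(B_j,c_j)\ls\rho(\ca F).
\]
\end{theorem}

\begin{proof}
Suppose first that $F$ vanishes for $t\ge R$. For $\ell\in\zz$, let
$O_\ell:=\{\ca F>2^\ell\}$ and
\[
E_\ell:=\big\{(y,t):\ t<R,\ \mu(B(y,t)\cap O_\ell)>\tfrac12V(y,t)\big\}.
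\]
These sets decrease as $\ell$ increases. Since $\ca F\in L^2(\cx)$ by \eqref{fub},
we have $\mu(O_\ell)\to0$ as $\ell\to\infty$, and so $\bigcap_\ell E_\ell=\emptyset$.

Let $B$ be any ball and $h:=\chi_{2B\setminus O_\ell}$. If
$(y,t)\in T(B)\setminus E_\ell$ and $t<R$, then $\av{h}{1,B(y,t)}\ge1/2$. Hence
\eqref{fub} gives
\begin{equation}\label{3.1}
\nu_F(T(B)\setminus E_\ell)\ls\int_{2B\setminus O_\ell}(\ca F)^2\,d\mu
\ls4^\ell\mu(B).
\end{equation}
Letting $\ell\to-\infty$, we see that $F=0$ almost everywhere outside
$\bigcup_\ell E_\ell=\bigcup_\ell(E_\ell\setminus E_{\ell+1})$.

Apply (V) to $E_\ell$ to obtain disjoint balls $\{B_{\ell,i}\}_i$, and partition
$E_\ell\setminus E_{\ell+1}$ into measurable sets
$\Delta_{\ell,i}\subset T(3B_{\ell,i})$. By \eqref{3.1} at level $\ell+1$, we have
$\|F\chi_{\Delta_{\ell,i}}\|_\car\ls2^\ell$. More than half of $B_{\ell,i}$ lies in
$O_\ell$, so \eqref{ap} and the lower type of $\fai$ yield
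\[
\sum_{\ell,i}\fai(3B_{\ell,i},2^\ell)
\ls\sum_{\ell,i}\fai(B_{\ell,i}\cap O_\ell,2^\ell)
\le\int_\cx\sum_{\ell:\,2^\ell<\ca F(x)}\fai(x,2^\ell)\,d\mu(x)\ls\rho(\ca F).
\]
Thus the balls $3B_{\ell,i}$, the numbers $2^\ell$ and the sets $\Delta_{\ell,i}$
have the required properties.

For general $F$, dominated convergence provides $0=R_0<R_1<\cdots\to\infty$
with $\rho(\ca(F\chi_{\{t\ge R_k\}}))\le2^{-k}\rho(\ca F)$. Apply the first case to
each $F\chi_{\{R_k\le t<R_{k+1}\}}$, intersect the resulting sets with
$\{R_k\le t<R_{k+1}\}$, and sum over $k$.
\end{proof}

\section{The space $H_{\fai,L}(\cx)$ and its molecular characterization}\label{s4}

In this section, $L$ satisfies Assumptions (A) and (B), $q\in[2,q_L)$, $M\in\nn$
and $\epsilon>n$.

\begin{definition}\label{d4.1}
Let $\widetilde H_{\fai,L}(\cx):=\{f\in L^2(\cx):S_Lf\in L^\fai(\cx)\}$, with the
quasi-norm $\|S_Lf\|_{L^\fai}$. Its completion is $H_{\fai,L}(\cx)$.
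\end{definition}

\begin{definition}\label{d4.2}
A function $a$ in the range of $L^M$ is a \emph{molecule} for the ball $B$ if
\[
\av{(r_B^{2m}L)^{-k}a}{q,S_j(B)}\le2^{-j\epsilon}
\qquad(0\le k\le M,\ j\in\zz_+).
\]
A \emph{molecular representation} of $f$ is an identity $f=\sum_jc_ja_j$,
convergent in $L^s(\cx)$ for some $s\in(p_L,q_L)$, where $c_j\in\mathbb C$, $a_j$ is
a molecule for $B_j$, and $\sum_j\fai(B_j,|c_j|)<\infty$. Its \emph{size} is
\[
\Lambda:=\inf\Big\{\lambda>0:\ \sum_j\fai(B_j,|c_j|/\lambda)\le1\Big\}.
\]
Let $\tHmol(\cx)$ be the set of all $f$ having such a representation, and let
$\|f\|_{\Hmol}$ be the infimum of the sizes. The completion is $\Hmol(\cx)$.
\end{definition}

This is the space of \cite{bckyy}, where the molecules are written as
$a_j/\|\chi_{B_j}\|_{L^\fai}$ and the coefficients as $c_j\|\chi_{B_j}\|_{L^\fai}$.
Nothing below changes if one requires $s=2$, or allows convergence in a finite sum
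of the spaces $L^s(\cx)$; either convention makes $\tHmol(\cx)$ visibly linear.

For $k\in\nn$ and $\nu_F(\cx_+)<\infty$, the estimate for $Q_{k,t}^*$ in
\eqref{quad} and the Cauchy-Schwarz inequality show that the following
integral converges weakly in $L^2(\cx)$ and satisfies the stated bound:
\begin{equation}\label{pi}
\pi_kF:=\int_0^\infty Q_{k,t}F_t\,\frac{dt}t,\qquad
\|\pi_kF\|_2^2\ls\nu_F(\cx_+).
\end{equation}

\begin{proposition}\label{p4.3}
Let $k\in\nn$, $\nu_F(\cx_+)<\infty$ and $\|F\|_\car\le1$, and put
$f_r:=\pi_k(F\chi_{\{t<r\}})$. Then $\av{f_{r_B}}{q,B}\ls1$ for every ball $B$.
\end{proposition}

\begin{proof}
{\bf Step 1.} There is a constant $C_0\ge1$ such that
\begin{equation}\label{4.2}
\av{f_r}{2,B}\le C_0\qquad\text{whenever }r\le3r_B.
\end{equation}
By doubling, we may suppose that $r\le r_B$. The part of $F$ over $4B$
contributes $O(1)$, by \eqref{pi} and $\nu_F(T(4B))\ls\mu(B)$. By \eqref{off},
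\eqref{gam} and the Cauchy-Schwarz inequality, the part over $S_j(B)$ with
$j\ge3$ contributes at most a constant times
\[
\int_0^{r_B}\frac{t}{2^jr_B}\av{F_t}{2,2^jB}\,\frac{dt}t\le2^{-j}.
\]
Summing over $j$ gives \eqref{4.2}.

{\bf Step 2.} If $B$ has radius $r$ and $s>r$, then
\begin{equation}\label{4.3}
\av{f_s}{q,B}\ls\av{f_r}{q,B}+\sup_{j\ge0}\av{f_s}{2,2^jB}+1.
\end{equation}
To see this, let $g:=f_s-f_r=\int_r^sQ_{k,t}F_t\,dt/t$ and fix an integer $N>n$.
Taylor's formula for the semigroup reads
\[
g=\sum_{i=0}^{N-1}\frac1{i!}Q_{i,r}g+\frac{2m}{(N-1)!}\int_0^rQ_{N,u}g\,\frac{du}u .
\]
By \eqref{loc} and \eqref{4.2},
\[
\av{Q_{i,r}g}{q,B}\ls\sup_{j\ge0}\av{g}{2,2^jB}
\le\sup_{j\ge0}\av{f_s}{2,2^jB}+C_0 .
\]
For the remainder, let $u<r$ and $2^\ell r\le t<2^{\ell+1}r$ with $\ell\in\zz_+$.
Then
\[
Q_{N,u}Q_{k,t}=(u/\tau)^{2mN}(t/\tau)^{2mk}Q_{N+k,\tau},\qquad
\tau:=(u^{2m}+t^{2m})^{1/(2m)}\in[t,2t].
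\]
Enlarging $B$ to $2^\ell B$ and applying \eqref{loc} there, we find that
\[
\av{Q_{N,u}Q_{k,t}F_t}{q,B}\ls2^{\ell n}\Big(\frac u{2^\ell r}\Big)^{2mN}
\sum_{j\ge2}2^{-j}\av{F_t}{2,2^{j+\ell}B}.
\]
Since $\|F\|_\car\le1$, the integral of $\av{F_t}{2,2^{j+\ell}B}$ over
$[2^\ell r,2^{\ell+1}r]$ with respect to $dt/t$ is at most $1$. Integrating in $t$
and $u$ therefore bounds the $L^q$ average of the remainder on $B$ by a constant
times $\sum_{\ell\ge0}2^{\ell(n-2mN)}<\infty$. This proves \eqref{4.3}.

{\bf Step 3.} By \eqref{pi} and Fatou's lemma, we may assume that $F$ vanishes for
$t<\delta$, provided that the final bound is independent of $\delta>0$. Fix
$R<\infty$ and let
\[
K:=\sup_{r_B\le R}\av{f_{r_B}}{q,B},\qquad\lambda:=K+C_0 .
\]
The number $K$ is finite. Indeed, only the scales $\delta\le t\le r_B\le R$ occur,
so \eqref{loc} and $\|F\|_\car\le1$ bound $K$ in terms of $R/\delta$.

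Let $B_0$ be a ball of radius $s\le R$, and write $f:=f_s$. For almost every
$y\in B_0$ with $|f(y)|>\lambda$, the set of $t$ with $\av{f}{2,B(y,t)}>\lambda$ is
nonempty. By \eqref{4.2}, it is contained in $(0,s/3)$. Choose $t_y$ in this set,
larger than half its supremum, and apply (V) to the points $(y,t_y)$. We obtain
disjoint balls $B_i\subset2B_0$ such that the balls $3B_i$ have radii less than
$s$ and cover almost all of $B_0\cap\{|f|>\lambda\}$, and
\[
\av{f}{2,B_i}>\lambda,\qquad\sup_{j\ge0}\av{f}{2,2^j(3B_i)}\le\lambda .
\]
By \eqref{4.3} and the definition of $K$, we have $\av{f}{q,3B_i}\ls\lambda$.
Consequently,
\[
\int_{B_0}|f|^q\,d\mu\ls\lambda^{q-2}\int_{B_0}|f|^2\,d\mu+\lambda^q\sum_i\mu(B_i)
\ls\lambda^{q-2}\int_{2B_0}|f|^2\,d\mu\ls\lambda^{q-2}\mu(B_0),
\]
where the last step uses \eqref{4.2}. Taking the supremum over $B_0$ gives
$K^q\ls(K+C_0)^{q-2}$. Hence $K\ls1$, uniformly in $\delta$ and $R$.
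\end{proof}

\begin{corollary}\label{c4.4}
If $F$ vanishes outside $T(B)$ and $\|F\|_\car\le1$, then $C^{-1}\pi_{M+1}F$ is a
molecule for $B$, where $C$ is independent of $F$ and $B$.
\end{corollary}

\begin{proof}
Let $0\le k\le M$ and $G_t:=(t/r_B)^{2mk}F_t$, so that $|G|\le|F|$. Since $L^k$ is
closed, \eqref{pi} and truncation in $t$ show that $g:=\pi_{M+1-k}G$ satisfies
$(r_B^{2m}L)^kg=\pi_{M+1}F$. Proposition \ref{p4.3} gives $\av{g}{q,4B}\ls1$, which
handles $j\le2$. For $j\ge3$, \eqref{off}, \eqref{gam} and the Cauchy-Schwarz
inequality give
\[
\av{g}{q,S_j(B)}\ls\int_0^{r_B}\Big(\frac t{2^jr_B}\Big)^\epsilon
\av{F_t}{2,B}\,\frac{dt}t\ls2^{-j\epsilon}.\qedhere
\]
\end{proof}

We turn to the converse direction.

\begin{proposition}\label{p4.5}
Assume that $q>[r(\fai)]'I(\fai)$, $\epsilon>nq(\fai)/i(\fai)$ and \eqref{1.1}
holds. Then $\rho(c\,S_La)\ls\fai(B,c)$ for every $c>0$ and every molecule $a$ for
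a ball $B$.
\end{proposition}

\begin{proof}
Since the hypotheses are strict inequalities, we can choose $p\in(p_L,2)$,
$q_0>q(\fai)$, a lower type $p_0$ and an upper type $p_1<q$ of $\fai$ such that
\begin{equation}\label{4.4}
\epsilon>\frac{nq_0}{p_0},\qquad2mM>\frac{nq_0}{p_0}-\frac np,\qquad
\fai\in\mathbb{RH}_{(q/p_1)'} .
\end{equation}
Let $r:=r_B$, $b:=(r^{2m}L)^{-M}a$ and $v_j:=\mu(2^jB)/\mu(B)$, so that
$1\le v_j\ls2^{jn}$. Because $\epsilon>n$, summation over the annuli gives
$\|a\|_p+\|b\|_p\ls\mu(B)^{1/p}$.

Fix $j\in\zz_+$ and $x\in S_j(B)$. Put $W_j:=\bigcup_{|i-j|\le1}S_i(B)$ and
$R:=2^{j-2}r$. Then $B(x,R)\subset W_j$ and $V(x,R)\sim\mu(2^jB)$. Let $g$ be $a$ or
$b$, and apply \eqref{loc} on $B(x,t)$ to $g\chi_{\cx\setminus W_j}$. Only balls of
radius greater than $R$ contribute, so, with $D:=2mM+1$,
\begin{equation}\label{4.5}
\av{Q_{k,t}(g\chi_{\cx\setminus W_j})}{2,B(x,t)}\ls\min\{1,t/R\}^D\,v_j^{-1/p}.
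\end{equation}
For $t\le r$, we split $a$ into its parts on and off $W_j$. For $t>r$, we write
$Q_{1,t}a=(r/t)^{2mM}Q_{M+1,t}b$, split $b$ in the same way, and note that
\eqref{loc} gives
\[
\av{Q_{M+1,t}(b\chi_{W_j})}{2,B(x,t)}\ls\cm_p(b\chi_{W_j})(x).
\]
In both ranges, \eqref{4.5} bounds the part off $W_j$ by a constant times
$(r/t)^{2mM}\min\{1,t/R\}^Dv_j^{-1/p}$. Taking norms in $L^2(dt/t)$, we obtain the
pointwise estimate
\[
S_La(x)\ls S_L(a\chi_{W_j})(x)+\cm_p(b\chi_{W_j})(x)+2^{-2mMj}v_j^{-1/p}.
\]
By Lemma \ref{l2.2} and the maximal theorem, it follows that
\[
\av{S_La}{q,S_j(B)}\ls\eta_j:=\max\{2^{-j\epsilon},\,2^{-2mMj}v_j^{-1/p}\}\le1 .
\]

We now use, in this order, the upper type $p_1$, H\"older's inequality with
$\fai\in\mathbb{RH}_{(q/p_1)'}$, and the lower type $p_0$ with \eqref{ap}:
\begin{align*}
\int_{S_j(B)}\fai(x,c\,S_La(x))\,d\mu(x)
&\ls\int_{S_j(B)}\big[1+(S_La(x)/\eta_j)^{p_1}\big]\fai(x,c\eta_j)\,d\mu(x)\\
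&\ls\fai(2^jB,c\eta_j)\ls\eta_j^{p_0}v_j^{q_0}\fai(B,c).
\end{align*}
Since $q_0>p_0/p$,
\[
\eta_j^{p_0}v_j^{q_0}\ls2^{-j(\epsilon p_0-nq_0)}+2^{-j(2mMp_0-nq_0+np_0/p)},
\]
which is summable in $j$ by \eqref{4.4}.
\end{proof}

\begin{theorem}\label{t4.6}
Let $\fai$ be a growth function and let $L$ satisfy Assumptions {\rm(A)} and
{\rm(B)}. Let $q\in[2,q_L)$ with $q>[r(\fai)]'I(\fai)$, let
$\epsilon>nq(\fai)/i(\fai)$, and let $M\in\nn$ satisfy \eqref{1.1}.
\begin{itemize}
\item[\rm(i)] If $f$ has a molecular representation of size $\Lambda$, then
$\|S_Lf\|_{L^\fai}\ls\Lambda$.
\item[\rm(ii)] Every $f\in\widetilde H_{\fai,L}(\cx)$ has a molecular
representation, convergent in $L^2(\cx)$, of size $\Lambda\ls\|S_Lf\|_{L^\fai}$.
\item[\rm(iii)] The spaces $H_{\fai,L}(\cx)$ and $\Hmol(\cx)$ coincide, and their
quasi-norms are equivalent.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Let $f=\sum_jc_ja_j$ in $L^s(\cx)$. By \eqref{loc} with $p=\min\{s,2\}$, the
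seminorm $g\mapsto\av{Q_{1,t}g}{2,B(x,t)}$ is continuous on $L^s(\cx)$ for each
$(x,t)$. Minkowski's inequality then gives $S_Lf\le\sum_j|c_j|S_La_j$. By
\eqref{sub} and Proposition \ref{p4.5},
\[
\rho(S_Lf/\lambda)\ls\sum_j\fai(B_j,|c_j|/\lambda)\qquad\text{for all }\lambda>0,
\]
and (i) follows.

(ii) If $S_Lf=0$, then $f=0$ by \eqref{quad}. Otherwise, by homogeneity, we may
assume that $\|S_Lf\|_{L^\fai}=1/2$, so that $\rho(S_Lf)\le1$. Apply Theorem
\ref{t3.1} to $F_t:=Q_{1,t}f$. The sets $\Delta_j$ are disjoint and $\nu_F$ is
finite, so \eqref{quad} and \eqref{pi} give
\[
f=C_{M+1}\pi_{M+1}F=C_{M+1}\sum_j\pi_{M+1}(F\chi_{\Delta_j})
\qquad\text{in }L^2(\cx).
\]
By Corollary \ref{c4.4}, the $j$th term is $Cc_j$ times a molecule for $B_j$, with
$C$ independent of $j$ and $f$. Since $\sum_j\fai(B_j,c_j)\ls1$, the lower type of
$\fai$ shows that this representation has size $\Lambda\ls1$.

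(iii) By (i) and (ii), $\widetilde H_{\fai,L}(\cx)=\tHmol(\cx)\cap L^2(\cx)$ with
equivalent quasi-norms. It remains to see that this space is dense in
$\tHmol(\cx)$. The partial sums of a molecular representation lie in $L^2(\cx)$.
By the upper type, $\sum_j\fai(B_j,|c_j|/\lambda)<\infty$ for every $\lambda>0$, so
the sizes of the tails tend to $0$. Thus the two completions agree.
\end{proof}

\section{Sharpness of the condition on $M$}\label{s5}

We finally show that equality cannot be allowed in \eqref{1.1}, and that
\eqref{1.2} is not always sufficient.

\begin{proposition}\label{p5.1}
Let $\cx=(0,\infty)$ with Lebesgue measure, so that $n=1$, and let
$\sigma\in(0,1/2)$. There is an operator $L$ satisfying Assumptions {\rm(A)} and
{\rm(B)} with $m=1$, $p_L=1/(1-\sigma)$, $q_L=\infty$ and $\theta_1=0$, for which
the following holds. If $M\in\nn$, $\epsilon>1$ and $\fai(x,s):=s^\tau$ with
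$1/\tau:=2M+1-\sigma$, then some molecule $a$ with $q=2$ satisfies
$S_La\notin L^\fai(\cx)$.
\end{proposition}

For this $\fai$, we have $q(\fai)=1$, $i(\fai)=I(\fai)=\tau$ and $r(\fai)=\infty$.
Thus the two sides of \eqref{1.1} are equal, while \eqref{1.2} reads
$2M>2M-\sigma$ and is satisfied.

\begin{proof}
Take the Bessel operator $L:=-\partial_x^2+(\sigma/x)\partial_x$ with reflection
at $0$. It is nonnegative, self-adjoint and one-to-one in
$L^2(x^{-\sigma}dx)$. With respect to $dy$, its heat kernel is (see, for example,
\cite{bme})
\[
h_t(x,y)=\frac1{\sqrt{2t}}\Big(\frac xy\Big)^{\sigma/2}e^{-(x-y)^2/(4t)}
G\Big(\frac{xy}{2t}\Big),\qquad G(z):=\sqrt z\,e^{-z}I_{-(1+\sigma)/2}(z),
\]
where $I_\alpha$ is the modified Bessel function. The function
$z^{\sigma/2}G(z)$ is entire, and $G$ is bounded for $|z|\ge1$ and
$|\arg z|\le\pi/4$. By Cauchy's estimates,
$|(z\partial_z)^kG(z)|\ls(1+1/z)^{\sigma/2}$ for $z>0$. Since
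$x/y+2t/y^2\ls(1+|x-y|/\sqrt t)(1+\sqrt t/y)^2$, we get
\begin{equation}\label{5.1}
|t^k\partial_t^kh_t(x,y)|\ls t^{-1/2}(1+\sqrt t/y)^\sigma e^{-(x-y)^2/(8t)}
\qquad(k\in\zz_+).
\end{equation}

For $k=0$, this is a Gaussian upper bound relative to the doubling measure
$x^{-\sigma}dx$. A one-to-one nonnegative self-adjoint operator with such a bound
satisfies $\|\psi(L)\|\ls\|\psi\|_\infty$ on $L^2$ with any $A_2$ weight, for every
bounded holomorphic $\psi$ on a given sector around $(0,\infty)$; see
\cite{dsy,ma}. As $2\sigma<1$, the weight $x^\sigma$ belongs to
$A_2(x^{-\sigma}dx)$. So $L$ is sectorial of angle $0$ in $L^2(dx)$ and has a
bounded $H_\infty$-calculus there. Moreover, \eqref{5.1} gives
$\|e^{-tL}f\|_\infty\ls t^{-1/4}\|f\|_2$. Hence $L$ is one-to-one in $L^2(dx)$ and,
being sectorial, has dense range. This verifies Assumption (A).

Let $p>p_L$, that is, $\sigma p'<1$. If $f$ is supported in a ball $B'$ of radius
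$R$, then \eqref{5.1} and H\"older's inequality give
\[
|Q_{k,t}f(x)|\ls\frac Rt\Big(1+\frac tR\Big)^\sigma
e^{-d(x,\,\mathrm{supp}\,f)^2/(8t^2)}\av{f}{p,B'} .
\]
Taking $B'=B$ proves \eqref{on}, and taking $B'=2^jB$ proves both estimates in
\eqref{off}, with $\theta_1=0$ and $\theta_2=1$.

Now let $u(x,s):=s^{(\sigma-1)/2}e^{-x^2/(4s)}$. This is a constant multiple of
$\lim_{y\to0}y^\sigma h_s(x,y)$, so $e^{-tL}u(\cdot,s)=u(\cdot,s+t)$. Each
$L^ku(\cdot,1)$ is a polynomial times a Gaussian. Therefore
$a:=L^Mu(\cdot,1)$ is a constant multiple of a molecule for $B(1,1)$. With
$w:=(-\partial_s)^{M+1}u$, we have $Q_{1,t}a=t^2w(\cdot,1+t^2)$ and
$w(\lambda y,\lambda^2s)=\lambda^{-2-1/\tau}w(y,s)$. A change of variables and
Fatou's lemma now give
\[
\liminf_{x\to\infty}x^{2/\tau}S_La(x)^2
\ge\int_0^\infty\av{t^2w(\cdot,t^2)}{2,B(1,t)}^2\,\frac{dt}t>0 .
\]
Thus $(S_La)^\tau$ is not integrable at infinity.
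\end{proof}

\end{document}
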